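\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Amp}{\mathcal{A}}
\newcommand{\Ret}{\mathcal{R}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\bra}[1]{\langle #1\rangle}

\title[Small equivariant wave maps]{Small equivariant wave maps on rotationally symmetric manifolds: global existence, uniqueness and blow up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that equivariant wave maps with small data of critical regularity $H^{\frac n2}$ are global on every rotationally symmetric surface and, for $n\ge3$, on a class of manifolds which we call \emph{tame}. This class is defined by conditions at infinity only and contains the admissible manifolds of D'Ancona and Zhang. We also prove their conjecture that solutions are unique in $CH^{\frac n2}$. For $n\ge3$ some condition at infinity is necessary: we construct an asymptotically flat base and a smooth target for which arbitrarily small data blow up in finite time. The example shows that the square integrability assumed in the existence theorem is sharp.
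\end{abstract}
\maketitle

\section{Introduction}

A \emph{wave map} from a Riemannian manifold $M^n$ (the base) to a Riemannian manifold $\Sigma$ (the target) is a critical point $u:\R\times M^n\to\Sigma$ of the action $\iint(|u_t|^2-|\nabla u|^2)$. On $\R^n$ the critical Sobolev exponent is $\frac n2$, and data which are small at this regularity give global solutions. See \cite{STZ} for equivariant maps and \cite{Tao,SS,Tat} for the general case. Large data can blow up \cite{Sh}.

On a curved base the known global results at critical regularity rest on dispersive estimates, and hence on restrictions on the geometry. They cover small perturbations of $\R^4$ \cite{La}, the hyperbolic spaces $\mathbb H^n$ with $n\ge4$ \cite{LOS1}, equivariant maps on $\mathbb H^2$ \cite{LOS2}, and equivariant maps on the admissible manifolds of D'Ancona and Zhang \cite{DZ}. For related linear estimates see \cite{BD}. Here we ask which restrictions are really needed in the setting of \cite{DZ}.

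Let $M^n$ and $\Sigma$ be smooth and complete, with metrics $dr^2+h(r)^2d\omega^2$ and $d\phi^2+g(\phi)^2d\chi^2$, where $0\le r<\infty$. The functions $h,g$ are smooth and odd, with $h'(0)=g'(0)=1$. An equivariant map has the form $u=(\phi(t,r),\chi(\omega))$, where $\chi$ is a harmonic polynomial map of degree $k\ge1$ between spheres. We use throughout the notations
\begin{gather*}
 s=\tfrac n2,\qquad a=\tfrac{n-1}2,\qquad J=[a],\qquad m=n+2k,\qquad \ell=k(k+n-2),\\
 b=h'/h,\qquad H=h^{-a}(h^a)'',\qquad F(\phi)=\ell\,(g(\phi)g'(\phi)-\phi).
\end{gather*}
The Cauchy problem is then
\begin{equation}\label{eq:wm}
 \phi_{tt}+L\phi+\frac{F(\phi)}{h^2}=0,\qquad \vec\phi(0)=(\phi_0,\phi_1),\qquad
 L=-\partial_r^2-2ab\,\partial_r+\frac{\ell}{h^2},
\end{equation}
where $\vec\phi=(\phi,\phi_t)$. The Sobolev norm of the map is $\|\phi\|_{H^\sigma}=\|(1+L)^{\sigma/2}\phi\|_{L^2(M)}$. Locally this is the $H^\sigma$ norm of
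\[
 \psi=\phi/w,\qquad w=r^k(r/h)^a,
\]
regarded as a radial function on $\R^m$, which is the norm used in the proofs of \cite{DZ}. We write $\HH^\sigma=H^\sigma\times H^{\sigma-1}$, and we denote by $\HH$ the completion of the test functions in the norm
\[
 \|(\phi_0,\phi_1)\|_{\HH}=\|L^{\frac12}\phi_0\|_{H^{s-1}}+\|\phi_1\|_{H^{s-1}}.
\]

In \cite{DZ} a manifold of dimension $n\ge3$ is called \emph{admissible} if the following hold.
\begin{itemize}
\item[(i)] $H=h_\infty+O(r^{-2})$ at infinity, with $h_\infty\ge0$.
\item[(ii)] $H^{(j)}=O(r^{-1})$ and $(h^{-1/2})^{(j)}=O(r^{-1/2-j})$ at infinity, for $1\le j\le J$.
\item[(iii)] $h\gtrsim r$, and for some $\delta_0>0$ the function $r(H-h_\infty)+\frac{1-\delta_0}{4r}$ is nonnegative and nonincreasing on all of $(0,\infty)$.
\end{itemize}
The main theorem of \cite{DZ} gives global existence on such manifolds for data which are small in a norm at least as strong as that of $\HH$, with uniqueness in a Strichartz space. The case $n=2$ is left open there, and uniqueness in $CH^{n/2}$ is conjectured. We shall work on the following larger class.

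\begin{definition}[Tame manifolds]\label{def:tame}
Let $n\ge3$. We call $M^n$ \emph{tame} if one of the following holds.
\begin{itemize}
\item[(A)] $1/h\in L^2(1,\infty)$ and $h'/h\in H^{J+1}(1,\infty)$.
\item[(B)] $H=h_\infty+O(r^{-\gamma})$ at infinity, for some $h_\infty>0$ and $\gamma>\frac32$. Moreover $1/h$ and $H^{(j)}$, $j\le J$, are bounded on $[1,\infty)$.
\end{itemize}
\end{definition}

Nothing is required on bounded sets. Thus the manifold may have necks which trap geodesics, and $L$ may have eigenvalues. Every admissible manifold is tame, see Section \ref{sec:tame}.

\begin{theorem}[Global existence]\label{th:global}
Let $n=2$ and $M^2$ be arbitrary, or let $n\ge3$ and $M^n$ be tame. For every target and every $k\ge1$, if $\varepsilon=\|(\phi_0,\phi_1)\|_{\HH}$ is small enough, then \eqref{eq:wm} has a global solution $\vec\phi\in C(\R;\HH)$. Moreover $\|\phi\|_{L^\infty}\le C\varepsilon$, and
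\[
 \sup_{t\in\R}\|\vec\psi(t)\|_{\HH^{s}(B_R)}\le C_R\,\varepsilon\qquad\text{for all }R>0.
\]
\end{theorem}

The conjecture of \cite{DZ} holds with no assumption on the geometry or on the size of the data. For general wave maps on $\R^n$ with $n\ge4$, the corresponding result is due to Masmoudi and Planchon \cite{MP}.

\begin{theorem}[Unconditional uniqueness]\label{th:uniq}
Let $n\ge2$ and $k\ge1$, and let the base and the target be arbitrary. Two solutions of \eqref{eq:wm} in $C(I;H^{n/2}_{loc})$ with the same data coincide.
\end{theorem}

One would like Theorem \ref{th:global} to hold on every base, or at least on every asymptotically flat one, in all dimensions. This is false.

\begin{theorem}[Blow up of small solutions]\label{th:blow}
Let $n\ge3$ and $k\ge1$. There exist a smooth complete target and a base with $h(r)=re^{\mu(r)}$, where $\mu=0$ near $0$ and
\begin{equation}\label{eq:decay}
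 \mu^{(j)}(r)=O(r^{-\gamma})\qquad\text{for all }j\ge0\text{ and all }\gamma<\tfrac12,
\end{equation}
with the following property. There is a sequence of smooth compactly supported data, tending to $0$ in $H^{\frac n2}\times H^{\frac n2-1}$, for which the solutions of \eqref{eq:wm} blow up in finite time.
\end{theorem}

\begin{remark}[Sharpness]
In Theorem \ref{th:blow} we have $1/h\in L^2(1,\infty)$, and $h'/h\in W^{j,p}(1,\infty)$ for all $j$ and all $p>2$. Hence the square integrability of $h'/h$ and its derivatives in (A) cannot be replaced by $p$-integrability for any $p>2$. Similarly, if \eqref{eq:decay} holds for one $\gamma>\frac12$, then the manifold is tame.
\end{remark}

\begin{remark}[What is not proved]
Unlike \cite{DZ}, we do not obtain scattering, nor a bound uniform in time for the critical norm on the whole of $M^n$. We do not claim that the condition on $1/h$ in (A) or the exponent $\frac32$ in (B) is optimal. The target in Theorem \ref{th:blow} is built for the purpose, and we do not know whether it can be a sphere.
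\end{remark}

\begin{remark}[Methods]
Singularities can form only at the pole, so only incoming waves have to be controlled. In case (A) we control them by the energy flux, in the spirit of \cite{CTZ}, and no global dispersive estimate is used.

In Theorem \ref{th:blow} a small wave of low frequency is confined for a long time by an oscillation of the metric of Wigner--von Neumann type (compare \cite{Si}). The nonlinearity converts a little of its energy into a noisy signal of very high frequency and large critical norm. A second, distant oscillation acts as a mirror which refocuses the signal on the pole. The idea of refocusing comes from time reversal experiments, see \cite{BR}, although our mirror is static. Nonexistence for small data on backgrounds which are periodic in \emph{time} was obtained by parametric resonance in \cite{YGL}.
\end{remark}

The paper is organized as follows. Section \ref{sec:local} contains the local theory and the proof of Theorem \ref{th:uniq}. Theorem \ref{th:global} is proved in Section \ref{sec:global}. Section \ref{sec:linear} collects the linear tools for Theorem \ref{th:blow}, which is proved in Section \ref{sec:blow}. In Section \ref{sec:tame} we compare tame and admissible manifolds.

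\section{Reduction to a flat problem and local theory}\label{sec:local}

The function $\psi$ solves on $\R\times\R^m$ the equation
\begin{equation}\label{eq:psi}
 \psi_{tt}-\Delta\psi+V\psi=\NN(\psi):=-\frac{F(w\psi)}{wh^2},\qquad
 V=H+\frac\ell{h^2}-\frac{(m-1)(m-3)}{4r^2}.
\end{equation}
The potential $V$ is smooth, and $F$ is odd with $F=O(\phi^3)$. We also use the variable $v=h^a\phi=r^{\frac{m-1}2}\psi$.

On a tame manifold the functions $1/h$ and $b^{(j)}$, $j\le J$, are bounded on $[1,\infty)$. In case (B) this follows from $(h^a)''=Hh^a$, which also shows that $h$ grows exponentially. Hence $\|\phi\|_{H^\sigma}\simeq\|\psi\|_{H^\sigma(\R^m)}$ for $0\le\sigma\le J+1$, and
\begin{equation}\label{eq:data}
 \|\vec\psi\|_{\HH^s(B_R)}+\|(h^a\phi_r,h^a\phi_t,h^{a-1}\phi)\|_{H^{s-1}(\frac12,\infty)}\le C_R\|\vec\phi\|_{\HH}.
\end{equation}
Both facts follow from elliptic regularity for integer exponents, and then by interpolation.

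\begin{lemma}\label{lem:nonlin}
A radial $\psi\in H^s(B_3)$ gives a continuous $\phi$ with $\phi(0)=0$ and $\|\phi\|_{L^\infty(B_2)}\lesssim\|\psi\|_{H^s(B_3)}$. If $|\phi|\le1$ and $1\le\sigma\le s$, then
\begin{equation}\label{eq:nonlin}
 \|\NN(\psi)\|_{H^{\sigma-1}(B_2)}\lesssim\|r^{-\frac12}\phi\|_{L^\infty(B_3)}^2\|\psi\|_{H^\sigma(B_3)}.
\end{equation}
The same holds for any two concentric balls.
\end{lemma}

\begin{proof}
Let $\chi(r/R)$, $R\in2^{\mathbb Z}$, be a dyadic partition of unity. For $\psi$ supported in a fixed ball and $0\le\sigma\le\lceil s\rceil$ we have
\[
 \|\psi\|_{\dot H^\sigma(\R^m)}^2\simeq\sum\nolimits_R R^{n-2\sigma}\|\chi\,\phi(R\,\cdot)\|^2_{H^\sigma(\R)}.
\]
For integer $\sigma$ this is Hardy's inequality, since $\lceil s\rceil<\frac m2$, and the general case follows by interpolation. Taking $\sigma=s$ and using $H^s(\R)\subset C_0(\R)$ we get the first claim. To get \eqref{eq:nonlin}, apply on each shell the Moser inequality $\|F(\phi)\|_{H^{\sigma-1}}\lesssim\|\phi\|_{L^\infty}^2\|\phi\|_{H^{\sigma-1}}$.
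\end{proof}

The same Moser inequality gives, away from the pole,
\begin{equation}\label{eq:far}
 \|h^{a-2}F(\phi)\|_{H^\sigma(\rho,\rho+1)}\lesssim h(\rho)^{-2}\|\phi\|_{L^\infty}^2\|v\|_{H^\sigma(\rho,\rho+1)},\qquad 0\le\sigma\le s-1.
\end{equation}
On a tame manifold the constant is uniform in $\rho\ge1$.

\begin{lemma}\label{lem:stri}
If $f$ is radial on $\R^m$, then $\||x|^{k-\frac12}e^{it|D|}f\|_{L^2_tL^\infty_x}\lesssim\|f\|_{\dot H^s}$.
\end{lemma}

\begin{proof}
We use the estimate $\||x|^{-\theta}e^{it|D|}f\|_{L^2_{t,x}}\lesssim\|f\|_{\dot H^{\theta-1/2}}$, valid for $\frac12<\theta<\frac m2$ (see \cite{Ho}). Let $\psi_N$ be the part of $e^{it|D|}f$ with frequency $\simeq N$. On the shell $|x|\simeq R$ we have
\[
 \sup|\psi_N|^2\lesssim R^{1-m}\big(\|\psi_N\|_{L^2}\|\nabla\psi_N\|_{L^2}+R^{-1}\|\psi_N\|_{L^2}^2\big).
\]
Therefore
\[
 \||x|^{k-\frac12}\psi_N\|^2_{L^2L^\infty(|x|\simeq R)}\lesssim\big[(NR)^{2\theta-n}+(NR)^{2\theta-n-1}\big]\|f_N\|_{\dot H^s}^2.
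\]
Take $2\theta=n-\frac12$ if $NR\ge1$, and $2\theta=n+\frac32$ otherwise. The bracket is then $O(\min(NR,1/NR)^{1/2})$. By Schur's lemma we can sum in $N$ and then square sum in $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:uniq}]
By continuity in time it suffices to show that two solutions which agree at $t=0$ agree for small $t>0$. In the region $r>t$ the equation is one dimensional, the solutions are locally bounded, and uniqueness is standard.

Let $K$ be the cone $\{t\ge0,\ |x|+t\le\rho\}$. By Lemma \ref{lem:nonlin}, given $\delta>0$, both solutions satisfy $|\phi|\le\delta$ in $K$ if $\rho$ is small. The difference $\chi$ of the two functions $\psi$ has zero data, and in $K$ it satisfies
\[
 |\Box\chi|\le C(\delta^2+\rho^2)|x|^{-2}|\chi|.
\]
Also $|x|^{-1}\chi\in L^2(K)$, by Hardy's inequality. The operators $|x|^{-1}(-\Delta-z)^{-1}|x|^{-1}$ are uniformly bounded on $L^2(\R^m)$ for $z\notin[0,\infty)$, see \cite{KY}. By Plancherel's theorem in $t$ and finite speed of propagation, this gives
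\[
 \||x|^{-1}\chi\|_{L^2(K)}\lesssim\||x|\Box\chi\|_{L^2(K)}\lesssim(\delta^2+\rho^2)\||x|^{-1}\chi\|_{L^2(K)}.
\]
Hence $\chi=0$ in $K$ if $\delta$ and $\rho$ are small.
\end{proof}

In the proof of Theorem \ref{th:global} we change $g$ outside a neighbourhood of $0$, so that $g(\phi)\simeq\phi$ and $F$ has compact support. This is harmless, since the solutions will stay in that neighbourhood.

\begin{proposition}\label{pro:local}
If $\vec\psi(t_0)\in\HH^s_{loc}$ and $\delta=\|\vec\psi(t_0)\|_{\HH^s(B_4)}$ is small enough, then \eqref{eq:psi} has a solution $\vec\psi\in C(I;\HH^s_{loc})$ on $I=[t_0-1,t_0+1]$. It satisfies
\[
 \|\vec\psi\|_{L^\infty(I;\HH^s(B_3))}+\|r^{-\frac12}\phi\|_{L^2(I;L^\infty(B_3))}\lesssim\delta.
\]
\end{proposition}

\begin{proof}
Cut off $V$, $\NN$ and the data outside $B_4$, and treat $V\psi$ by Gronwall's lemma. By Lemmas \ref{lem:nonlin} and \ref{lem:stri}, the Duhamel map preserves the set where
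\[
 \|\vec\psi\|_{L^\infty\HH^s}+\||x|^{k-\frac12}\psi\|_{L^2L^\infty}\le C\delta.
\]
On this set it is a contraction for the norm of $L^\infty\HH^1$, by Hardy's inequality. In the region $r>1+|t-t_0|$ we have a one dimensional wave equation with a Lipschitz nonlinearity, which is solvable in $\HH^s_{loc}$. The two solutions agree where both are defined.
\end{proof}

\section{Uniform estimates on compact sets}\label{sec:global}

The energy
\[
 E=\frac12\int_0^\infty\big(\phi_t^2+\phi_r^2+\ell h^{-2}g(\phi)^2\big)h^{2a}\,dr\lesssim\varepsilon^2
\]
is conserved. Since $\phi^2\le2\int|\phi\phi_r|\,dr$, it gives $|\phi|\lesssim\varepsilon$ for $r\ge\frac12$ on a tame manifold, and for all $r$ if $n=2$. Set $\partial_\pm=\partial_t\pm\partial_r$ and $P=h^a\partial_+\phi$, $Q=h^a\partial_-\phi$. With $G=\ell gg'$, the equation becomes
\begin{equation}\label{eq:PQ}
 \partial_-P=-abQ-h^{a-2}G(\phi),\qquad \partial_+Q=abP-h^{a-2}G(\phi).
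\end{equation}
The energy identity on backward cones gives the flux bound
\begin{equation}\label{eq:flux}
 \int_{t+r=\xi,\ t\ge0}\big(Q^2+|h^{a-1}\phi|^2\big)\,dr\lesssim\varepsilon^2.
\end{equation}

\begin{lemma}\label{lem:incoming}
Assume \textup{(A)} and $\varepsilon\le1$. Let $1<\sigma\le s$ and $j=\lceil\sigma\rceil-1$. As long as the solution exists,
\[
 \|P(t)\|_{H^{\sigma-1}(\frac12,R)}\le C_R\big(\varepsilon+\|\vec\psi(t)\|_{\HH^j(B_R)}\big).
\]
\end{lemma}

\begin{proof}
Let $\rho=h^{-1}+\sum_{i\le J}|b^{(i)}|$, which belongs to $L^2\cap L^\infty(\frac12,\infty)$. Let $p_i=\sum_{l\le i}|\partial_+^lP|$, with $p_i=0$ for $i<0$. Apply $\partial_+^i$ to the first equation in \eqref{eq:PQ}. Eliminate $\partial_+Q$ by the second equation, and $\partial_+\phi$ by $\partial_+\phi=h^{-a}P$. For $i\le J$ we get
\[
 |\partial_-\partial_+^iP|\lesssim\rho\,\big(|Q|+|h^{a-1}\phi|\big)+\rho^2p_{i-1}(1+p_{i-2})^i.
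\]
We integrate this along almost every ray $t+r=\xi$. The first term contributes $O(\varepsilon)$ by \eqref{eq:flux}, and $\rho^2$ is integrable. By \eqref{eq:data} and Sobolev embedding, $p_{J-2}(0,\xi)\lesssim\varepsilon$. Induction on $i$ then gives $p_i\lesssim\varepsilon+p_i(0,\xi)$ on the ray, for $i\le J-1$.

Now let $P^1=P-P(0,t+r)$. It vanishes at $t=0$, and $\partial_-P^1=\partial_-P$. Hence
\[
 |\partial_+^iP^1(t,r)|\lesssim\varepsilon+p_{J-1}(0,t+r)+|\partial_+^iP^1(0,t+r)|,\qquad i\le J.
\]
The last term involves only derivatives of $\partial_-P$ of order at most $J-1\le s-1$ at $t=0$. So, by \eqref{eq:data}, the right hand side is $O(\varepsilon)$ in $L^2(\frac12,R)$.

Finally $2\partial_r=\partial_+-\partial_-$, and the derivatives of $\partial_-P$ of order less than $j$ are controlled by $\|\vec\psi(t)\|_{\HH^j(B_R)}$. This bounds $P^1$ in $H^j(\frac12,R)$. The function $P(0,t+r)$ is $O(\varepsilon)$ in $H^{s-1}$.
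\end{proof}

\begin{lemma}\label{lem:free}
Let $\psi$ be a radial free wave on $\R^m$ and $v=r^{\frac{m-1}2}\psi$. For $R\ge4$ and $\sigma,j$ as above,
\[
 \|\vec\psi(2R)\|_{\HH^\sigma(B_R)}\le C_R\big(\|\partial_+v(0)\|_{H^{\sigma-1}(\frac12,4R)}+\|\vec\psi(0)\|_{\HH^j(B_{4R})}\big).
\]
\end{lemma}

\begin{proof}
Data supported in $B_1$ give a solution which is smooth on $B_R$ at time $2R$, since the fundamental solution is smooth inside the light cone. So we may assume that the data $(v_0,v_1)$ are supported in $\frac12<r<4R$. The function $v_0(r-t)$ vanishes on $B_R$ at time $2R$. It solves the equation for $v$ up to the error $Cr^{-2}v_0(r-t)$, which is bounded in $H^{\sigma-1}$ by $\|v_0\|_{H^j}$. The difference $v-v_0(r-t)$ has data $(0,v_1+v_0')$, and the energy estimate concludes the proof.
\end{proof}

In case (B) the operator $-\Delta+V$ on radial functions is equivalent to $L\ge\ell h^{-2}$ and has essential spectrum $[h_\infty,\infty)$. Hence it is bounded below by a positive constant. Let $D$ be its square root and $\omega=\bra x^{-2}$. If $\varphi$ is a symbol of order $0$, finite speed of propagation shows that
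\begin{equation}\label{eq:weight}
 \varphi(D)e^{itD}\ \text{ is bounded on }L^2(\omega^{\pm2}dx),\ \text{ uniformly for }|t|\le2.
\end{equation}
It follows that $\|\omega^{\pm1}D^\sigma f\|_{L^2}\simeq\|\omega^{\pm1}f\|_{H^\sigma}$ for $0\le\sigma\le s$. Indeed this holds for even integers $\sigma\le J+2$, and \eqref{eq:weight} controls the imaginary powers needed to interpolate.

\begin{lemma}\label{lem:decay}
Assume \textup{(B)}. Let $\theta$ be a smooth function equal to $0$ below $\Lambda$ and to $1$ above $2\Lambda$. If $\Lambda$ is large, then
\[
 \sum_{i\in\mathbb Z}\ \sup_{|t-i|\le1}\|\omega e^{itD}\theta(D)\omega f\|_{L^2}\lesssim\|f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
We may assume $\gamma\le2$, so that $V_1=V-h_\infty=O(\bra x^{-\gamma})$. Choose $\beta>\frac12$, $\gamma_0>\frac12$ and $\gamma_1>\beta+\frac12$ with $\gamma_0+\gamma_1\le\gamma$.

We use the classical high energy bounds for $R_0(\zeta)=(-\Delta-\zeta^2-i0)^{-1}$, see \cite{Ag,Ya}. Between two weights $\bra x^{-\gamma_0}$ its norm is $O(\zeta^{-1})$. Between two weights $\bra x^{-\gamma_1}$ its $C^\beta$ norm on $[\zeta,\zeta+1]$ is $O(\zeta^{-1})$. For large $\zeta$ the first bound extends to the resolvent $R(\zeta)$ of $-\Delta+V_1$ by a Neumann series. The second extends by the identity
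\[
 R(\zeta)-R(\zeta')=(1-R(\zeta)V_1)\,(R_0(\zeta)-R_0(\zeta'))\,(1-V_1R(\zeta')).
\]
By Stone's formula, $K(t)=\omega e^{itD}\theta(D)\omega$ is therefore the Fourier transform of a bounded and uniformly $C^\beta$ operator valued function. Such a function is a multiplier of $H^{\beta'}$ for $\frac12<\beta'<\beta$. Thus convolution with $K$ is bounded on $L^2(\bra t^{2\beta'}dt;L^2)$.

Now $K(t)f=K*\big(1_{[0,1]}(t)\,\omega^{-1}e^{itD}\omega f\big)$. By \eqref{eq:weight} we obtain $\|\bra t^{\beta'}K(t)f\|_{L^2_{t,x}}\lesssim\|f\|_{L^2}$. Again by \eqref{eq:weight}, the supremum of $\|K(t)f\|_{L^2}$ over $|t-i|\le1$ is bounded by its mean there. The Cauchy--Schwarz inequality gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:global}]
Assume first that the data have compact support. If $n=2$, the energy controls $\|\vec\psi(t)\|_{\HH^1(B_R)}$, and we can iterate Proposition \ref{pro:local} indefinitely.

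Let $n\ge3$ and $X_\sigma(R)=\sup_{0\le t\le T}\|\vec\psi(t)\|_{\HH^\sigma(B_R)}$. Assume that $X_s(4)\le\delta$, where $\delta$ is small and fixed. We shall prove that $X_s(R)\le C_R\varepsilon$ with $C_R$ independent of $T$. By continuity and Proposition \ref{pro:local}, this gives global existence and the stated bounds. Note first that, by Proposition \ref{pro:local} and \eqref{eq:nonlin}, on every unit interval $I\subset[0,T]$
\begin{equation}\label{eq:near}
 \|\NN(\psi)\|_{L^1(I;H^{\sigma-1}(B_2))}\lesssim\delta^2X_\sigma(4),\qquad1\le\sigma\le s.
\end{equation}

In case (A), write Duhamel's formula for the free wave equation from time $\max(t-2R,0)$ to time $t$. For the free part use Lemmas \ref{lem:incoming} and \ref{lem:free}, noting that $\partial_+v=P+abv$, or use \eqref{eq:data} if $t\le2R$. For the source use \eqref{eq:far} and \eqref{eq:near}. With $j=\lceil\sigma\rceil-1$ and $R\ge4$ we get
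\[
 X_\sigma(R)\le C_R\big(\varepsilon+X_j(4R)+\delta^2X_\sigma(4)\big).
\]
The energy gives $X_1(R)\le C_R\varepsilon$. Now take successively $\sigma=2,\dots,J$ and $\sigma=s$. At each step first take $R=4$ and absorb the last term, then take any $R$.

In case (B), let $Y=\sup_{[0,T]}\|\omega\vec\psi(t)\|_{\HH^s}$. The part $(1-\theta(D))\vec\psi$ is $O(\varepsilon)$ in $\HH^s$ by the energy bound. So is the linear evolution of the data. We estimate the remaining Duhamel term by duality and Lemma \ref{lem:decay}, and obtain
\[
 Y\lesssim\varepsilon+\sup_{|I|\le1}\|\omega^{-1}\NN(\psi)\|_{L^1(I;H^{s-1})}\lesssim\varepsilon+(\delta^2+\varepsilon^2)Y.
\]
Here we used \eqref{eq:near}, \eqref{eq:far} and the exponential growth of $h$. Hence $Y\lesssim\varepsilon$.

In both cases \eqref{eq:data}, \eqref{eq:far} and \eqref{eq:near} bound the source in $L^1_{loc}H^{s-1}$ in terms of $\|\vec\phi\|_{\HH}$. So this norm grows at most exponentially. General data are now treated by approximation, since the solutions converge in the local energy norm. For $n\ge3$ the limit is continuous in $\HH$ by Duhamel's formula. For $n=2$ this follows from local continuity, because the energy in $r>R+|t|$ does not exceed the initial energy in $r>R$.
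\end{proof}

\section{Linear waves on perturbations of the flat metric}\label{sec:linear}

In this section and the next, $n\ge3$ and $h=re^{\mu}$, with $\mu\in C^\infty_c(1,\infty)$ and $|\mu|<\frac1{20}$. It is convenient to modify the definition of $P$ and $Q$. Set
\[
 \Gamma=ar^{-1}e^{-2a\mu},\qquad \Pi=h^a\phi_r+\Gamma v,\qquad P=v_t+\Pi,\qquad Q=v_t-\Pi.
\]
The equation $\phi_{tt}+L\phi=h^{-a}S$ is equivalent to
\begin{equation}\label{eq:sys}
 v_r=\Pi+cv,\qquad \partial_-P=-cQ-Wv+S,\qquad \partial_+Q=cP-Wv+S,
\end{equation}
where
\[
 c=a\mu'+\tfrac ar(1-e^{-2a\mu}),\qquad W=\ell h^{-2}+(2a-1)\Gamma r^{-1}-\Gamma^2=O(r^{-2}).
\]
Let $\hat f(\lambda)=\int e^{-i\lambda t}f\,dt$ and $Y=(e^{-i\lambda r}\hat P,e^{i\lambda r}\hat Q)$. Where $S=0$ we have
\begin{equation}\label{eq:Y}
 Y'=\mathsf B[c]\,Y+O\big(|\lambda|^{-1}r^{-2}\big)Y,\qquad
 \mathsf B[c]=c\begin{pmatrix}0&e^{-2i\lambda r}\\e^{2i\lambda r}&0\end{pmatrix}.
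\end{equation}
We denote by $\TT_\lambda$ the transfer matrices of \eqref{eq:Y}. They are always taken between radii $r\ge\max(1,\frac1{4|\lambda|})$. There the error term has integral $O(\bra\lambda^{-1})$.

In the flat metric, let $\varphi_\lambda(r)$ be the solution $\hat v$ which is regular at $0$ and has $Y_1(\infty)=1$. It is a multiple of $\sqrt r\,J_{k+s-1}(\lambda r)$. More precisely, it equals $(i\lambda)^{k+a-1}r^{k+a}$ times an even entire function of $\lambda r$ of exponential type $1$. Moreover
\begin{equation}\label{eq:bessel}
 |r^{-a}\varphi_\lambda|\lesssim|\lambda|^{a-1},\qquad
 2i\lambda\varphi_\lambda=e^{i\lambda r}+\varsigma e^{-i\lambda r}+O(|\lambda r|^{-1}),
\end{equation}
where $|\varsigma|=1$ and $\varsigma$ depends only on the sign of $\lambda$.

The first lemma builds a trap for finitely many frequencies.

\begin{lemma}\label{lem:trap}
Let $I_0,\dots,I_d\subset(0,\Omega/2)$ be disjoint compact intervals, and let $\mu_0$ be given. Let $R_1$ be large, $R_2\ge4R_1$ and $\omega_i\in I_i$. Then there is $\mu_1\in C_c^\infty(R_1,R_2)$, with $|\mu_1^{(j)}|\le C_j/r$, such that the following holds on $r\ge R_1$ for $\mu=\mu_0+\mu_1$.
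\begin{itemize}
\item[(i)] The regular solution with $\lambda=\omega_i$ satisfies $|Y(r)|\le C|Y(R_1)|R_1/\min(r,R_2)$.
\item[(ii)] $|\TT_\lambda|\le CR_2$ for all $\lambda$.
\item[(iii)] If $|\lambda|\ge\Omega$, then $|\TT_\lambda|\le C$ and $|\TT_\lambda-1|\le C|\lambda|^{-1}\log R_2$.
\end{itemize}
The constants do not depend on $R_1$, $R_2$ or the $\omega_i$.
\end{lemma}

\begin{proof}
For a real solution with $\lambda>0$ write $(\lambda\hat v,\hat\Pi)=\varrho\,(\sin\theta,\cos\theta)$. Then
\[
 \theta'=\lambda+c\sin2\theta-\lambda^{-1}W\sin^2\theta,\qquad
 (\log\varrho)'=-c\cos2\theta+O(\lambda^{-1}r^{-2}).
\]
Let $\theta_i$ be the angle of the regular solution with $\lambda=\omega_i$. Let $\chi\in C_c^\infty(R_1,R_2)$ be a cutoff equal to $1$ on $[2R_1,R_2/2]$, with $\chi^{(j)}=O(r^{-j})$. We impose
\[
 a\mu_1=\frac{\chi(r)}r\sum_{i=0}^d\frac{\sin2\theta_i}{\omega_i}.
\]
For large $R_1$ the resulting equations can be solved for the $\theta_i'$. They form a system of ODEs whose solution has bounded derivatives of all orders. We get $\theta'=\lambda+O(1/r)$ and $c=2\chi r^{-1}\sum_i\cos2\theta_i+O(r^{-2})$. Hence, up to integrable terms,
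\[
 (\log\varrho)'=-\frac\chi r\sum_i\big[\cos(2\theta_i-2\theta)+\cos(2\theta_i+2\theta)\big].
\]
One integration by parts shows that each term has a bounded primitive, except the term $\cos(2\theta_i-2\theta)$ when $\lambda$ is close to $I_i$. There is at most one such term, and there is none if $\lambda\ge\Omega$. It equals $1$ if $\theta=\theta_i$. This proves (i), (ii) and the first bound in (iii). The second bound follows by integrating by parts in \eqref{eq:Y}, since $\int(|c'|+c^2)\lesssim\log R_2$.
\end{proof}

The next lemma justifies the Born approximation without any bound on the $L^1$ norm of the coefficient. The dyadic argument is of Menshov--Rademacher type, compare \cite{CK}.

\begin{lemma}\label{lem:born}
Let $c_*$ be real and supported in $[T/2,2T]$, with $|c_*|\le1$ and $|\hat c_*|\le\kappa$. Assume that $T$ is large, $\kappa\ge1/T$ and $\kappa\log T$ is small. Then for every real $\lambda$ all transfer matrices of $Y'=\mathsf B[c_*]Y$ are bounded by $2$. The one across $[T/2,2T]$ equals $1+\int\mathsf B[c_*]\,dr+O(\kappa^2\log T)$.
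\end{lemma}

\begin{proof}
Let $\TT_I$ be the transfer matrix across an interval $I$, and set
\[
 \mathfrak b(I)=\Big|\int_I\mathsf B\Big|,\qquad \mathfrak e(I)=\Big|\TT_I-1-\int_I\mathsf B\Big|.
\]
Consider a dyadic grid with lengths between $T^{-3}$ and $4T$. It has $\Lambda\simeq\log T$ levels. If we average over all translations of the grid, the mean of $\sum_{|I|=l}\mathfrak b(I)^2$ is
\[
 \frac1l\int\Big|\int_y^{y+l}c_*(r)e^{-2i\lambda r}dr\Big|^2dy\le\kappa^2,
\]
by Plancherel's theorem. So for some translation, depending on $\lambda$, we have $\sum_I\mathfrak b(I)^2\le\Lambda\kappa^2$.

On the lowest level $\sum\mathfrak e(I)=O(T^{-2})$. If $I',I''$ are the two halves of $I$, then $\TT_I=\TT_{I''}\TT_{I'}$ gives
\[
 \mathfrak e(I)\le(\mathfrak e+\mathfrak e^2+\mathfrak b^2)(I')+(\mathfrak e+\mathfrak e^2+\mathfrak b^2)(I'').
\]
Since $\Lambda^2\kappa^2$ is small, induction on the level shows that $\sum\mathfrak e(I)\lesssim\Lambda\kappa^2$ on each level. This proves the last claim. Any interval is a union of at most two intervals from each level and of two pieces of length $O(T^{-3})$. Hence its transfer matrix is $1+O(\kappa\Lambda)$.
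\end{proof}

The incoming wave controls the Cauchy data. Let $\vartheta$ be a cutoff equal to $1$ on $[0,\frac72]$ and supported in $[0,4)$.

\begin{lemma}\label{lem:flux}
Let $v$ be a solution of \eqref{eq:sys} on $r\le4T$ which is regular at $r=0$, with $S=0$ for $t\le0$. Assume that $v$ and its time derivatives are square integrable in time in the energy norm. Then
\[
 \|\vartheta(r/T)\vec\phi(0)\|_{\HH^s}\lesssim\big\|\bra\lambda^s(|\lambda|+T^{-1})^{-1}\hat P(\lambda,4T)\big\|_{L^2_\lambda}.
\]
The constant depends only on bounds for $\mu^{(j)}$, $j\le J+3$.
\end{lemma}

\begin{proof}
The energy in $r\le4T$ at time $0$ equals
\[
 \int_{-\infty}^0v_t(\Pi-\Gamma v)\big|_{r=4T}\,dt\le\frac14\int_{-\infty}^0P(t,4T)^2dt.
\]
Apply this to $\partial_t^jv$ and to $\tilde v=\int_{-\infty}^te^{-(t-t')/T}v(t')\,dt'$. Since $v=\tilde v_t+\tilde v/T$ and $1/T\lesssim1/h$, the energy of $\tilde v$ controls $\|v(0)\|_{L^2}$. By elliptic regularity we obtain the estimate with any integer $1\le\sigma\le J+1$ in place of $s$.

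The energy inequality also shows that $\vec\phi(0)$ is obtained by solving the homogeneous equation with the dissipative boundary condition $P(\cdot,4T)$. It is thus a linear function of $P(\cdot,4T)$, and we can interpolate.
\end{proof}

Finally we consider solutions in a thin strip. The system \eqref{eq:sys} is covariant under scaling, and we shall use the lemma after a rescaling.

\begin{lemma}\label{lem:strip}
Assume $\|c\|_{H^{j+1}(1,\infty)}\le C$ and $|W^{(i)}|\le Cr^{-2}$ for $i\le j$. Consider the solutions of \eqref{eq:sys} with $S=0$ in the strip $-3\le t+r\le0$, $r\ge1$, which vanish near $t+r=-3$. Such a solution exists and is unique for given values of $P$ on one segment $t-r=\mathrm{const}$. The $C^j$ norms of $P$ on all these segments are comparable, and they control the $C^j$ norm of $v$. The restriction of $P$ to the segments converges in $C^j$ as $r\to\infty$.
\end{lemma}

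\begin{proof}
On each segment the equations $\partial_+v=P+cv$ and $\partial_+Q=cP-Wv$ express $v$ and $Q$ in terms of $P$. They give $\|v\|\lesssim\|P\|$ and $\|Q\|\lesssim(\|c\|+\|W\|)\|P\|$, in the $C^j$ norm of the segment. So $\partial_-P=-cQ-Wv$ is a linear ODE in $C^j[-3,0]$. Its coefficient has norm $O(\|c\|^2+\|W\|)$, which is integrable. The transversal derivatives of $v$ are estimated by differentiating the system.
\end{proof}

\section{The blow up construction}\label{sec:blow}

\subsection{The target and the inductive step}

We recover the target from a self-similar profile, as is done in \cite{We} for a different purpose.

\begin{lemma}\label{lem:target}
Let $f$ be smooth, odd, supported in $[-1,1]$ and small in $C^3$, with $f'(0)=0$. Then there exist a complete target $g_f$ and an increasing profile $U_f$ such that:
\begin{itemize}
\item[(i)] $F=f$ on $[-1,1]$, and $F$ has compact support;
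\item[(ii)] $U_f(r/|t|)$ is a smooth solution of \eqref{eq:wm} in the flat cone $r\le-t$, $t<0$.
\end{itemize}
The functions $F$ and $y^{-k}U_f(y)$ depend continuously on $f$ in the $C^\infty$ topology. The value $c_0$ of $y^{-k}U_f$ at $y=0$ does not depend on $f$.
\end{lemma}

\begin{proof}
With $G=\ell gg'$, the equation for the profile is
\begin{equation}\label{eq:profile}
 y^2(1-y^2)U''+y(n-1-2y^2)U'=G(U).
\end{equation}
For $G(U)=\ell U$, the regular solution $U_0\sim c_0y^k$ has positive derivative on $(0,\frac12]$. Fix $c_0$ so that $U_0(\frac12)=3$, and continue $U_0$ smoothly to $[0,2]$ with positive derivative.

For $G(U)=\ell U+f(U)$, the solution with the same leading term is found from a Volterra equation. It is $y^k$ times a smooth even function, and it depends continuously on $f$. Join it to $U_0$ by a fixed cutoff on the interval where $2\le U_0\le3$. For small $f$ the result $U_f$ has positive derivative.

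Now read \eqref{eq:profile} as the definition of $G$ on $[0,U_f(1)]$. Multiplying by $U'$ we get
\[
 \int_0^{U(y)}G=\frac12y^2(1-y^2)U'(y)^2+(n-2)\int_0^yxU'(x)^2dx>0,\qquad0<y\le1.
\]
For $\phi\ge3$ the function $G$ does not depend on $f$. We continue it once and for all, so that its primitive stays away from $0$ and $G=\ell\phi$ for large $\phi$. Then $g_f=(\frac2\ell\int_0^\phi G)^{1/2}$ has the required properties.
\end{proof}

\begin{proposition}\label{pro:step}
Let $\mu_0$ be as in Section \ref{sec:linear}, and let $f_0$ be as in Lemma \ref{lem:target} and vanish near $0$. Given $\delta,K,R_0>0$, there exist $\mu_*\in C_c^\infty(R_0,\infty)$ and an odd $f_1\in C_c^\infty((-1,1)\setminus\{0\})$ with
\[
 |\mu_*^{(j)}|\le\delta r^{-\frac12+\delta},\qquad|f_1^{(j)}|\le\delta\qquad(j\le K),
\]
such that the following holds for $\mu=\mu_0+\mu_*$ and $f=f_0+f_1$. There are smooth compactly supported data with $\|\vec\psi(0)\|_{\HH^s}\le\delta$ whose solution is smooth up to a time $t_*$. For $t$ close to $t_*$ and $r\le t_*-t$, this solution equals $U_f(r/(t_*-t))$.
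\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:blow}]
Starting from $\mu=f=0$, apply the proposition repeatedly, with summable $\delta\to0$ and with $K,R_0\to\infty$. We check that the solution found at one step survives the later steps.

The later changes of $\mu$ can be placed outside its support for $t\le t_*$. Let $\tilde f$ be close to $f$ in $C^\infty$. At a fixed time $t<t_*$ close to $t_*$, replace $U_f$ by $U_{\tilde f}$ in the ball $r\le t_*-t$, and extend this small change smoothly with compact support. Then solve backward to time $0$ with the target $g_{\tilde f}$. By continuous dependence of smooth solutions, the new data have norm at most $2\delta$. This requires only a smallness condition on $\tilde f-f$ in some $C^{K'}$, which we impose on all later steps.

The limits of $\mu$ and $f$ are smooth and \eqref{eq:decay} holds. In particular the $\HH^s$ norms of $\vec\phi$ and $\vec\psi$ are equivalent. Each solution takes the value $U_f(1)\ne0$ at $r=t_*-t$. By Lemma \ref{lem:nonlin} it cannot be continued in $CH^s_{loc}$ up to $t_*$.
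\end{proof}

The rest of the section proves Proposition \ref{pro:step}. We may assume that $K$ is large and $\delta$ is small.

\subsection{Choice of the parameters}

We shall let $N\to\infty$, with
\begin{equation}\label{eq:param}
 \epsilon=N^{-1/100},\qquad\eta=N^{-K_0},\qquad\eta\sqrt T=N^{1-a+1/8}.
\end{equation}
The last relation defines $T$. The exponent $K_0$ is large, depending on $n,k,K,\delta$. In powers $N^C$, the exponent $C$ is independent of $K_0$. A quantity is \emph{negligible} if it is $O(N^{-M})$ for every $M$. An integer $d$, depending only on $K_0$, $n$ and $k$, is fixed in Lemma \ref{lem:random}. Implicit constants may depend on everything chosen before $N$.

\emph{The confined wave.} Let $e_\omega$ be the regular solution of $Le=\omega^2e$. For $r\le1$ it is a multiple of $r^{1-s}J_{k+s-1}(\omega r)$. The modulus of this function has a unique, nondegenerate absolute maximum at its first critical point. Let $r_0$ be this point for $\omega=\omega_0$, and normalize $e_\omega(r_0)=1$ for $\omega$ near $\omega_0$ or near $0$.

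On the support of $\mu_0$ we have $\TT_\lambda=1+O(|\lambda|^{-1})$. So we can fix $\omega_0$ so large that $r_0<\frac12$ and $|e_{\omega_0}|\le\frac12$ on $[1,\infty)$, in the metric $\mu_0$. Choose disjoint intervals $I_0\ni\omega_0$ and $I_1,\dots,I_d$ close to $\omega_0$, and set $\Omega=4\omega_0$.

For $\omega_i\in I_i$, let $\mu_1$ be given by Lemma \ref{lem:trap} with $R_2=\sqrt T$ and with $R_1>R_0$ large and fixed. We shall take $\mu_*=\mu_1+\mu_2$. Here $\mu_2$ is supported in $[T/2,2T]$ and has bounded transfer matrices. If $R_1$ is large enough, then $\mu_1$ satisfies the bounds of the proposition, and still $|e_{\omega_0}|\le\frac12$ on $[1,4T]$. Define
\[
 p(t,r)=A\,e_{\omega_0}(r)\sin\omega_0t+\epsilon^3\sum_{i=1}^de_{\omega_i}(r)\cos(\omega_it+\alpha_i).
\]
This is a linear wave. By Lemma \ref{lem:trap}(i) we have $\int_0^{4T}|h^ae_{\omega_i}|^2dr\lesssim1$. Hence
\begin{equation}\label{eq:pump}
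 \|\vartheta(r/T)\vec p(0)\|_{\HH^s}\le C_1A+o(1),
\end{equation}
with $C_1$ independent of $A$. We fix $A$ so small that $C_1A\ll\delta$ and $f_0=0$ on $[-2A,2A]$.

Let $\tau=\pi/\omega_0$, $t_l=(l+\frac12)\tau$, $l_*=[3T/\tau]$ and $t_*=l_*\tau+r_0$. Let $\zeta$ be the sum of the translates of a fixed cutoff to small discs centred at $(t_l,r_0)$, for $0\le l<l_*$. We take $\zeta=1$ near the centres. The discs lie in $\{t>0,\ t+r<t_*-\tau/4\}$, and in $\R\times\JJ$ for a fixed interval $\JJ\Subset(0,1)$. There is $c_1>0$ such that, for large $N$,
\begin{equation}\label{eq:gap}
 |p|\le A-c_1\qquad\text{at the points of }\{t\ge0,\ t+r\le t_*\}\text{ where }\zeta\ne1.
\end{equation}

\emph{The pulse.} Consider the flat metric, and assume that $F$ has compact support and vanishes near $0$. Then there is a unique solution in $\{t+r<0\}$ with given smooth values of $\psi(t,0)$, $t<0$. Indeed, near the axis the equation is linear and
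\[
 \psi(t,r)=C\int_{-1}^1\psi(t+ry,0)(1-y^2)^{\frac{m-3}2}dy.
\]
For $r>0$ it is a one dimensional wave equation, which we can solve in the direction of increasing $r$. This solution depends continuously on the axis values and on $F$, as long as $F$ vanishes on a fixed neighbourhood of $0$.

Let $\alpha_*(t)$ be smooth, equal to $0$ for $t\le-2$ and to $c_0|t|^{-k}$ for $-1\le t<0$. Let $\Phi_*$ be the solution with axis values $\alpha_*$ and target $g_{f_0}$. It vanishes for $t+r\le-2$ and is self-similar for $t-r\ge-1$. Hence it is smooth up to $t+r=0$ for $r>0$.

Since $|F(\phi)|\lesssim|\phi|$, the proof of Lemma \ref{lem:strip} with $j=0$ gives $\Phi_*=O(r^{-a})$. Fix $R$ such that $|\Phi_*|\le c_1/4$ for $r\ge R$. There the equation is linear, so the limit
\[
 Z(\xi)=\lim_{r\to\infty}P(\xi-r,r),\qquad\xi\le0,
\]
exists and is smooth. Extend $Z$ to a test function supported in $[-2,1]$. Let $\Phi_Z$ be the flat linear wave with $\hat v=\hat Z\varphi_\lambda$. By the Paley--Wiener theorem it vanishes for $t+r\le-2$. By Lemma \ref{lem:strip},
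\begin{equation}\label{eq:match}
 \Phi_Z=\Phi_*\qquad\text{for }t+r\le0,\ r\ge R+2.
\end{equation}

Let $\delta'\ll c_1$ be small. By \eqref{eq:bessel} we can choose a real $\tilde Z$, with Fourier transform in $C_c^\infty(\R\setminus\{0\})$, such that $\Phi_{\tilde Z}-\Phi_Z$ and $r^{-k}(\Phi_{\tilde Z}-\Phi_Z)$ are at most $\delta'$ in $L^\infty$ and in $C^K$ respectively. Set $Z_N(\xi)=N^{1-a}\tilde Z(N\xi)$. We call the support of $\hat Z_N$ the \emph{band}.

\emph{The nonlinearity.} In the $l$-th disc write $(t,r)=(t_l,r_0)+\epsilon y$ and
\[
 (-1)^lp=A-\epsilon^2q_l(y).
\]
As $N\to\infty$, the function $q_l$ converges in $C^\infty_{loc}$ to a positive definite quadratic form $q$, uniformly in $l$, $\omega_i$ and $\alpha_i$. Let $y_*$ be the point where $\nabla q=(1,-1)$. Choose $\chi\in C_c^\infty(0,\infty)$ equal to $1$ at $q(\lambda y_*/N)$ for all $\lambda$ in the band. Let $f_1$ be the odd function with
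\[
 f_1(\phi)=\eta\,\chi\big((A-\phi)/\epsilon^2\big)\cos(N\phi/\epsilon),\qquad\phi>0.
\]
Then $f_1\to0$ in $C^K$, and its Lipschitz constant is $O(\eta N/\epsilon)$. We set
\[
 \mathcal S(\phi)=-\zeta r^{a-2}f_1(\phi),\qquad S^1=\mathcal S(p)=\sum_lS_l,
\]
where $S_l$ is the part in the $l$-th disc. Explicitly,
\begin{equation}\label{eq:Sl}
 S_l=\pm\eta\,r^{a-2}\chi(q_l)\cos(NA/\epsilon-N\epsilon q_l).
\end{equation}
This function is supported in a fixed annulus in the variable $y$, on which $\nabla q_l\ne0$.

\subsection{The emitted signal and the mirror}

For $S$ supported in $\R\times\JJ$ define
\[
 \Amp[S]=\int2i\lambda\varphi_\lambda\hat S\,dr\quad(|\lambda|\ge\tfrac18),\qquad
 \Amp[S]=\int r^ae_\lambda\hat S\,dr\quad(|\lambda|<\tfrac18).
\]
For $|\lambda|\ge\frac18$, the outgoing solution of the flat problem with source $S$ has $Y(\infty)=(0,\Amp[S])$.

Let $\beta=\eta\epsilon/N$. We apply the method of stationary phase to \eqref{eq:Sl}, in the variable $y$ and with large parameter $N\epsilon$. It shows that $\Amp[S_l]$ is negligible and rapidly decreasing in $\lambda$ unless $|\lambda|\simeq N$, and that $|\Amp[S_l]|\lesssim\beta$ for all $\lambda$.

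We need more on the band. Define
\[
 X_l(\xi)=\int S_l(\xi+r,r)\,dr,\qquad X_l^{\rm r}(\xi)=\int S_l(\xi-r,r)\,dr,\qquad\xi_l=t_l-r_0.
\]
The integral $\hat X_l(\lambda)=\iint e^{-i\lambda(t-r)}S_l$ has two critical points $y=\pm\lambda y_*/N+o(1)$, one for each exponential in the cosine. At these points $y_1-y_2=\pm2\lambda q(y_*)/N+o(1)$. We separate them by multiplying $X_l$ by two fixed cutoffs in the variable $(\xi-\xi_l)/\epsilon$. This gives functions $X_l^\pm$, supported in $\pm(\xi-\xi_l)\ge c_2\epsilon$. By \eqref{eq:bessel} and $\|S_l\|_{L^1}\lesssim\eta\epsilon^2$, we have uniformly on the band
\begin{equation}\label{eq:split}
 \Amp[S_l]=\hat X_l^-+\hat X_l^++\varsigma\hat X_l^{\rm r}+O(\epsilon\beta),\qquad|\hat X_l^-|=(c_3+o(1))\beta,
\end{equation}
where $c_3>0$ is a constant.

Let $X^-=\sum_{l<l_*/3}X_l^-$, and let $D\simeq T\beta^2$ be $c_3^2\beta^2$ times the number of terms in this sum. Define real functions $c_*$ and $\Ret$ by
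\begin{equation}\label{eq:mirror}
 \hat c_*(2\lambda)=-D^{-1}\hat Z_N(\lambda)\,e^{-i\lambda t_*}\,\overline{\hat X^-(\lambda)},\qquad
 \hat\Ret(\lambda)=-\hat c_*(2\lambda)\,\Amp[S^1](\lambda).
\end{equation}
The function $c_*$ will be the mirror, and $\Ret$ the wave which it sends back. Expanding both sums we can write $\Ret=\sum_{l,l'}\Ret_{ll'}$, where $\Ret_{ll'}$ comes from $X_l^-$ and $S_{l'}$. Let $\Ret_{\rm off}$ be the sum over $l\ne l'$.

\begin{lemma}\label{lem:random}
If $d$ is large enough, then for all large $N$ we can choose $\omega_i\in I_i$ and $\alpha_i$, $1\le i\le d$, so that
\[
 |\Amp[S^1]|\lesssim\beta\sqrt T/\epsilon\ \text{ on }\R,\qquad
 |\hat X^-|\lesssim\beta\sqrt T/\epsilon\ \text{ on the band},\qquad
 \|\Ret_{\rm off}\|_{L^\infty}\le N^CT^{-\frac12}.
\]
\end{lemma}

\begin{proof}
Let $\omega_i\in I_i$ and $\alpha_i\in[0,2\pi]$ be independent and uniformly distributed. Take $\nu\ge2$ points $(t^j,r^j)$ within distance $O(\epsilon)$ of the centres of the discs, the first being alone in its disc. We claim that, if $d$ is large in terms of $\nu$ and $K_0$,
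\begin{equation}\label{eq:decor}
 \Big|\mathbb E\prod_{j=1}^\nu f_1(p(t^j,r^j))\Big|\le\eta^\nu T^{-3\nu}.
\end{equation}

Write each factor as a Fourier integral in a variable $x_j$. We have $\|\hat f_1\|_{L^1}\lesssim\eta$, and only the region $|x_j|\simeq N/\epsilon$ gives a contribution which is not negligible. The average over $\alpha_i$ produces a factor $J_0(\epsilon^3|\Theta(\omega_i)|)$, where
\[
 \Theta(\omega)=\sum_jx_je_\omega(r^j)e^{i\omega t^j}=\Theta_0(\omega)+O(N),\qquad\Theta_0(\omega)=\sum_jx_je^{i\omega t^j}.
\]
Nazarov's inequality \cite{Na} states that, for an exponential sum with at most $\nu$ real frequencies, an interval $I$ and a measurable $E\subset I$,
\[
 \sup_I|\Theta_0|\le(C|I|/|E|)^{\nu-1}\sup_E|\Theta_0|.
\]
Let $E=\{\omega\in I_i:|\Theta_0|\le N\epsilon^{-1/2}\}$. Then $|\Theta_0(\omega)|\lesssim\bra\omega^{\nu-1}|E|^{1-\nu}N\epsilon^{-1/2}$ on $\R$. Since $|t^1-t^j|\ge\tau/2$ for $j\ne1$, we can recover $x_1$ by integrating $\Theta_0e^{-i\omega t^1}$ against a fixed Schwartz function. Hence $N/\epsilon\lesssim|E|^{1-\nu}N\epsilon^{-1/2}$, so that $|E|\lesssim\epsilon^{1/2\nu}$. Outside $E$ the Bessel factor is $O(N^{-1/3})$. Thus each of the $d$ factors has mean modulus $O(\epsilon^{1/2\nu})$, and \eqref{eq:decor} follows.

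Now expand $\mathbb E|\Amp[S^1](\lambda)|^{2\nu}$ as a sum over $2\nu$ indices $l$. The terms in which some index occurs only once are harmless, by \eqref{eq:decor}. There are $O(T^\nu)$ other terms, each of size $O(\beta^{2\nu})$. So the moment is $O((T\beta^2)^\nu)$. The same argument applies to $\hat X^-$.

For $\Ret_{\rm off}$, two integrations by parts in $\lambda$ give
\[
 |\Ret_{ll'}(\xi)|\le N^CT^{-1}\bra{\xi-t_*-(l'-l)\tau}^{-2}.
\]
In $\mathbb E|\Ret_{\rm off}(\xi)|^{2\nu}$ we can again discard the terms in which some index occurs only once. In the other terms each of the $2\nu$ pairs $(l,l')$ shares an index with another pair, because $l\ne l'$. For given differences $l'-l$ this leaves $O(T^\nu)$ choices. So the moment is $O((N^CT^{-1/2})^{2\nu})$.

By Chebyshev's inequality each of the three bounds fails at a given point with probability $O(\epsilon^{2\nu})$. It suffices to check them on a net of spacing $T^{-3}$ in the regions $|\lambda|\lesssim N$ and $|\xi|\le10T$. This net has $O(T^5)$ points. We choose $\nu$ so that $T^5\epsilon^{2\nu}\to0$, and then $d$.
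\end{proof}

Fix such a choice. By \eqref{eq:param} and \eqref{eq:mirror},
\begin{equation}\label{eq:kappa}
 |\hat c_*|\le\kappa:=CN^{-\frac18}\epsilon^{-2},\qquad\|\Amp[S^1]\|_{L^2}\lesssim\eta\sqrt{T/N}=N^{1-s+\frac18}.
\end{equation}
Since $\hat c_*$ vanishes near $0$, the function $c_*$ has a Schwartz primitive. The $X_l^-$ have disjoint supports and size $O(\eta)$. Hence this primitive and its first $K$ derivatives are $O(N^CT^{-1/2})$. They are negligible and rapidly decreasing outside $[\frac34T,\frac74T]$.

Let $a\mu_2$ be this primitive, multiplied by a cutoff supported in $[T/2,2T]$. If $K_0$ is large, $\mu_2$ satisfies the bounds of the proposition. Apply Lemma \ref{lem:born} to $a\mu_2'$, and Gronwall's lemma to the remaining terms of \eqref{eq:Y}. It follows that the transfer matrices on $[T/2,4T]$ are bounded. Moreover, for $|\lambda|\ge\Omega$, the one across the whole interval equals
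\begin{equation}\label{eq:Tmirror}
 1+\begin{pmatrix}0&\hat c_*(2\lambda)\\\hat c_*(-2\lambda)&0\end{pmatrix}+O(\kappa^2\log T).
\end{equation}
The metric and the target are now completely defined.

\subsection{The solution before the pulse}

Let $S$ be supported in $\R\times\JJ$. We define a solution $v=\GG S$ of \eqref{eq:sys} on $r\le4T$, regular at $r=0$, one frequency at a time.
\begin{itemize}
\item If $|\lambda|\ge\frac18$, then $\hat v$ coincides for $r\le1$ with the outgoing solution of the flat problem. We set $\rho_\lambda=2$.
\item If $|\lambda|<\frac18$, then $\hat v$ vanishes at $\rho_\lambda=\min(\frac1{4|\lambda|},4T)$.
\end{itemize}

In the second case, multiply the equation for $\hat\phi$ by $\max(r,1)^2\overline{\hat\phi}\,h^{2a}$ and integrate over $(0,\rho_\lambda)$. Since $\ell\ge2$, we have $\ell h^{-2}-\lambda^2-r^{-2}\gtrsim r^{-2}$ on this interval. So the problem is uniquely solvable, and
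\[
 \|\hat v\|_{L^2(0,\rho_\lambda)}+\|\bra rh^a\hat\phi_r\|_{L^2(0,\rho_\lambda)}\lesssim\|\hat S\|_{L^2}.
\]
By the equation, this gives $|\hat v|\lesssim\|\hat S\|_{L^2}$ on $[1,\rho_\lambda]$ and $|Y(\rho_\lambda)|\lesssim\rho_\lambda^{-3/2}\|\hat S\|_{L^2}$.

For $r\ge1$ the solution depends on $S$ only through $\Amp[S]$. Using Lemma \ref{lem:trap}(ii), we conclude that for $|\lambda|\le\Omega$ and $1\le r\le4T$
\begin{equation}\label{eq:low}
 |\hat P(\lambda,4T)|\lesssim\sqrt T\rho_\lambda^{-1}|\Amp[S]|,\qquad|\hat v(\lambda,r)|\lesssim\sqrt T\,|\Amp[S]|.
\end{equation}
For all $\lambda$, the kernel of $\GG$ on $\JJ\times\JJ$ is $O(\bra\lambda^{-1})$ and its first derivatives are $O(1)$. Thus $\GG$, $\GG\partial_t$ and $\GG\partial_r$ are bounded on $L^2(\R\times\JJ)$.

\begin{lemma}\label{lem:first}
We have $\|\GG S^1\|_{L^2(\R\times\JJ)}\lesssim\eta\sqrt TN^{-3/2}$.
\end{lemma}

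\begin{proof}
Let $w_l$ be the retarded solution of $\Box w_l=S_l$ in the $(t,r)$ plane, where $\Box=\partial_t^2-\partial_r^2$. It is half the integral of \eqref{eq:Sl} over a null quadrant. After a partition of unity, the derivative of $q_l$ in one null direction does not vanish, and we integrate by parts twice in that direction. The boundary terms are integrals along the other null direction, in which $q_l$ is uniformly convex. By van der Corput's lemma we get
\[
 |w_l|\lesssim\eta\epsilon^2(N\epsilon)^{-3/2}\le\eta N^{-3/2}.
\]
Let $w^0=w_l$ on the $l$-th disc. Then
\[
 \GG S^1=\zeta w^0-\GG\big[2\partial_t(\zeta_tw^0)-2\partial_r(\zeta_rw^0)+(W\zeta-\Box\zeta)w^0\big],
\]
and the claim follows since there are $O(T)$ discs.
\end{proof}

Let $z_0$ be the regular linear wave with $\hat z_0=\hat\Ret\varphi_\lambda$ for $r\le1$. We look for
\begin{equation}\label{eq:fixed}
 \phi^\flat=p+h^{-a}z,\qquad z=z_0+\GG S,\qquad S=\mathcal S(\phi^\flat).
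\end{equation}
Since $\eta N/\epsilon\to0$, this problem is solved by contraction for $z\in L^2(\R\times\JJ)$. By \eqref{eq:kappa} and Lemma \ref{lem:first}, the norm of $z$ in this space is $O(\eta\sqrt TN^{-3/2})$. Hence, using $a\ge1$,
\begin{equation}\label{eq:second}
 \sqrt T\,\|S-S^1\|_{L^2}\lesssim\eta^2TN^{-\frac12}\epsilon^{-1}\le N^{-\frac14}\epsilon^{-1}\to0.
\end{equation}
The operator $\GG$ gains one time derivative. So Moser's inequality in $t$ and induction on $j$ give
\begin{equation}\label{eq:higher}
 \|z\|_{L^\infty(\JJ;H^j_t)}\le N^{C_j},\qquad\|S-S^1\|_{L^2(\JJ;H^j_t)}\le\eta N^{C_j}.
\end{equation}
In particular $\phi^\flat$ is smooth.

\begin{lemma}\label{lem:flat}
As $N\to\infty$ the following holds.
\begin{itemize}
\item[(i)] $\|\vartheta(r/T)\vec\phi^{\,\flat}(0)\|_{\HH^s}\le C_1A+o(1)$.
\item[(ii)] $\phi^\flat-p\to0$ uniformly for $1\le r\le4T$.
\item[(iii)] $\phi^\flat-p=\Phi_{\tilde Z}(N(t-t_*),Nr)+o(1)$ uniformly for $r\le1$, $t+r\le t_*$.
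\end{itemize}
In the variables $(N(t-t_*),Nr)$, the function $r^{-k}(\phi^\flat-\Phi_{\tilde Z})$ tends to $0$ in $C^K$ on bounded subsets of $\{t+r\le0\}$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:pump} it suffices to show that the right hand side in Lemma \ref{lem:flux} tends to $0$ for $z$. For $|\lambda|\le\Omega$ we have $\hat z_0=0$, and $\Amp[S^1]$ is negligible. So this range is settled by \eqref{eq:low} and \eqref{eq:second}.

For $|\lambda|\ge\Omega$ all transfer matrices are bounded. Hence the contribution of $S-S^1$ tends to $0$ by \eqref{eq:higher}. For $z_0+\GG S^1$, Lemma \ref{lem:trap}(iii) gives
\[
 Y(T/2)=\big(\hat\Ret,\ \varsigma\hat\Ret+\Amp[S^1]\big)+O(|\lambda|^{-1}\log T)\,|\Amp[S^1]|.
\]
Now apply \eqref{eq:Tmirror}. In the first component, $\hat\Ret$ cancels $\hat c_*(2\lambda)\Amp[S^1]$ by \eqref{eq:mirror}. Thus
\[
 |\hat P(\lambda,4T)|\lesssim(\kappa^2+|\lambda|^{-1})\log T\,|\Amp[S^1]|.
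\]
By \eqref{eq:kappa}, this contributes $O(\kappa^2N^{1/8}\log N)=O(N^{-1/8}\epsilon^{-4}\log N)$, which tends to $0$.

(ii) The same bounds give, uniformly for $1\le r\le4T$,
\[
 \|z(\cdot,r)\|_{H^1_t}\lesssim\|\Amp[S]\|_{L^2}+\sqrt T\,\|\Amp[S]\|_{L^2(|\lambda|\le\Omega)}\to0.
\]

(iii) Split $\GG S$ by a smooth cutoff at $|\lambda|\simeq1$. The low frequency part tends to $0$ by Lemma \ref{lem:first}, \eqref{eq:second} and Bernstein's inequality. For $r\le1$, the high frequency part is given by a multiplier which is smooth in $\lambda$ with polynomial bounds. Any fixed number of time derivatives of $S$ is $O(\eta N^C)$. So this part is $O(\eta N^C)$.

It remains to consider $z_0$. For $r\le1$, the function $r^{-a}z_0(\cdot,r)$ is the convolution of $\Ret$ with a kernel of size $O(N^C)$, which for $|t|>r$ decays rapidly in $N(|t|-r)$. Thus $\Ret_{\rm off}$ contributes $O(N^CT^{-1/2})$. In the terms with $l=l'$ we insert \eqref{eq:split}.
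\begin{itemize}
\item The products $|\hat X_l^-|^2$ and the errors $O(\epsilon\beta^2)$ sum to $(1+o(1))\hat Z_Ne^{-i\lambda t_*}$. By \eqref{eq:bessel} this gives $\Phi_{\tilde Z}+o(1)$.
\item The supports of $X_l^+$ and $X_l^{\rm r}$ lie to the right of the support of $X_l^-$, at distance at least $2c_2\epsilon$. So their part of $\Ret$ is negligible and rapidly decreasing for $\xi\le t_*+c_2\epsilon$. Its contribution to $z_0$ is negligible for $t+r\le t_*$.
\end{itemize}
These estimates can be differentiated in the rescaled variables, in which $p$ tends to $0$ locally.
\end{proof}

\subsection{Insertion of the singular solution}

Consider the region $t\ge0$, $t+r\le t_*-2/N$. There $|\phi^\flat-p|\le\delta'+o(1)$, by Lemma \ref{lem:flat} and the support of $\Phi_Z$. Hence $f_0(\phi^\flat)=0$. By \eqref{eq:gap} we also have $f_1(\phi^\flat)=\zeta f_1(\phi^\flat)$. Thus $\phi^\flat$ solves \eqref{eq:wm}, with the target $g_{f_0+f_1}$, in this region.

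We pass to the variables $(N(t-t_*),Nr)$ and modify $\phi^\flat$ in the strip $-3\le t+r\le0$. In this strip $\zeta=0$, so $\phi^\flat$ is a linear wave. Let $\alpha^\flat$ be its axis values. They are $O(\delta')+o(1)$ in $C^K_{loc}$ for $t\le-2$.

Join $\alpha^\flat$ to $\alpha_*$ by a fixed cutoff on $[-\frac52,-2]$. Let $\phi$ be the solution of \eqref{eq:wm} with these axis values, for $r\le R+6$. It coincides with $\phi^\flat$ for $t+r\le-\frac52$. It equals $U_{f_0+f_1}(r/|t|)$ for $t-r\ge-1$.

By continuous dependence, $\phi$ is close to $\Phi_*$ on the part of the strip where $R+2\le r\le R+6$. So is $\phi^\flat$, by Lemma \ref{lem:flat} and \eqref{eq:match}. Thus $\phi-\phi^\flat$ is there a linear wave of size $O(\delta')+o(1)$ in $C^{J+2}$. The constant in $O(\delta')$ does not depend on $\tilde Z$.

We continue $\phi-\phi^\flat$ along the strip as a linear wave, by Lemma \ref{lem:strip}. The lemma applies with uniform constants, because the rescaled coefficient $N^{-1}c(r/N)$ is $O(\kappa+N^{-1/2})$ in $H^{J+2}$, by \eqref{eq:kappa}. So $v-v^\flat$ remains $O(\delta')+o(1)$ in $C^{J+1}$ up to the initial time. By \eqref{eq:gap}, Lemma \ref{lem:flat} and the choice of $R$, we have $|\phi|\le A-c_1/2$ in this part of the strip. Hence $F(\phi)=0$ there.

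Returning to the original variables, we have a smooth solution $\phi$ of \eqref{eq:wm} in the cone $\{0\le t<t_*,\ r\le t_*-t\}$, which is self-similar near the vertex. Its data differ from those of $\phi^\flat$ only for $t_*-3/N\le r\le t_*$. Extend this difference smoothly to $r\le t_*+1/N$, with the same rescaled bounds. Since $v$ scales like $N^{-a}$ and $s=a+\frac12$, its $\HH^s$ norm is $O(\delta')+o(1)$. Adding $\vartheta(r/T)\vec\phi^{\,\flat}(0)$, we obtain smooth compactly supported data of norm at most
\[
 C_1A+O(\delta')+o(1).
\]
This gives $\|\vec\psi(0)\|_{\HH^s}\le\delta$ if $\delta'$ is small and $N$ is large. The corresponding solution equals $\phi$ in the cone. It is smooth on $[0,t_*)$, since no singularity can form away from the axis. This proves Proposition \ref{pro:step}. \qed

\section{Tame and admissible manifolds}\label{sec:tame}

\begin{proposition}
Every admissible manifold is tame.
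\end{proposition}

\begin{proof}
If $h_\infty>0$, condition (B) is immediate. Let $h_\infty=0$. The function $ab$ is defined on the whole half line and solves $(ab)'+(ab)^2=H=O(r^{-2})$. Comparison with $\pm C/r$ shows that $b=O(1/r)$, since otherwise $ab$ would tend to $-\infty$ at a finite $r$. Differentiating the equation and using (ii), we get $b^{(j)}=O(1/r)$ for $j\le J+1$. Together with $h\gtrsim r$, this gives (A).
\end{proof}

Condition (iii) implies $H\ge-\frac1{4r^2}$. By the same Riccati equation it then forces $h'>0$ everywhere. A tame metric, on the contrary, is arbitrary on any bounded interval. For large $r$ it may be given, for example, by
\[
 h=r^\theta\quad(\theta>\tfrac12),\qquad h=e^{r^\theta}\quad(0<\theta<\tfrac12),\qquad h=r(1+r^{-\theta}\sin r)\quad(\theta>\tfrac12),
\]
which satisfy (A), or by $h=(1+r^{-\theta}\sin r)\sinh r$ with $\theta>\frac32$, which satisfies (B). Theorem \ref{th:global} applies to all of these.

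\end{document}
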